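\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}{\mathbin{\lrcorner}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{The heterotic G$_2$ system on torus bundles\\ with non-zero cosmological constant}
\author{Claude}
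\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the heterotic G$_2$ system with non-zero cosmological constant on every principal $T^3$-bundle with invertible period matrix over a compact hyperk\"ahler four-manifold or orbifold. Over a K3 surface, the gauge field can be any anti-self-dual connection on a spin bundle whose anomaly cancels on the total space. The solutions of Galdeano and Stecker on degenerate $3$-$(\alpha,\delta)$-Sasaki manifolds are a special case. Assuming that the instanton on the tangent bundle is equivariant, we also decide which torus bundles over K3 surfaces carry solutions with associative, totally geodesic fibres, and we find the exact range of the cosmological constant in string units.
\end{abstract}

\section{Introduction}

This paper is about exact solutions of the heterotic G$_2$ system on $T^3$-bundles over hyperk\"ahler four-manifolds, chiefly those with anti-de Sitter spacetime.

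The \emph{heterotic G$_2$ system} \cite{FI,dlOLS} couples a G$_2$-structure $\varphi$ on a compact $7$-manifold $M$ to two G$_2$-instantons: a gauge field $A$ and a connection $\Theta$ on $TM$. The coupling is a Bianchi identity involving the string parameter $\alpha'>0$. The cosmological constant of the three-dimensional spacetime is proportional to $-\tau_0^2$, where $\tau_0$ is the scalar torsion class of $\varphi$.

For $\tau_0=0$, torus bundles are a well-known source of solutions. Clarke, Garcia-Fernandez and Tipler \cite{CGT} treated $T^3$-bundles with anti-self-dual curvature over K3 surfaces, and Fino, Grantcharov and Medel \cite{FGM} extended this to orbifolds. Minkowski backgrounds whose torus curvature has a self-dual part are discussed in \cite{MMS,AMP}.

For $\tau_0\neq0$, Galdeano and Stecker \cite[Theorem 1.1]{GS} found an exact solution on every compact degenerate $3$-$(\alpha,\delta)$-Sasaki $7$-manifold with $12\alpha'\alpha^2=1$. Their setting is rigid. The three curvature forms of the fibration must be a multiple of the hyperk\"ahler triple, which over a K3 surface leaves only countably many metrics up to scale. The gauge field is the Levi-Civita connection of the base, and the dilaton is constant. For a flat base, del Barco, Fowdar and Moreno \cite{dBFM} showed that a constant anti-self-dual part can be added to the torus curvature. Further solutions with $\tau_0\ne0$ on nilmanifolds and homogeneous $3$-Sasaki manifolds appear in \cite{MRV,dlOG,dBFM}.

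We remove these three restrictions. Let $(X,\omega_1,\omega_2,\omega_3)$ be a compact hyperk\"ahler four-manifold or orbifold, and let $\pi\colon M\to X$ be a principal $T^3$-bundle with smooth total space and Chern classes $c_1,c_2,c_3\in H^2(X,\R)$. Its \emph{period matrix} is
\[
P_{al}=\int_Xc_a\wedge\omega_l\,.
\]
For a Euclidean vector bundle $V\to X$ we write $\kappa(V)=-\frac12\int_Xp_1(V)$, so that $\kappa(TX)=24$ for a K3 surface.

\begin{thm}\label{thm:main}
Suppose that $\det P\neq0$, and let $A$ be an anti-self-dual metric connection on $V\to X$. Assume that either
\begin{enumerate}[(i)]
\item $\kappa(V)=\kappa(TX)$, or
\item $X$ is a K3 surface, $V$ is spin, and $\frac12p_1(V)$ and $\frac12p_1(X)$ have the same pull-back to $H^4(M,\Z)$. The last condition always holds if $M$ is simply connected.
\end{enumerate}
Then for every $\alpha'>0$ there is a one-parameter family of exact solutions
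\[
[(M,\varphi),(\pi^*V,\pi^*A),(TM,\Theta),H]
\]
of the heterotic G$_2$ system with $\alpha'\tau_0^2=\frac{48}{49}$ and characteristic holonomy contained in $\mathrm{Sp}(1)\mathrm{Sp}(1)$. In case (i), $\Theta$ preserves $\varphi$.
\end{thm}

The condition on $p_1$ in (ii) is the integral anomaly cancellation condition on $M$. Every $T^3$-bundle over a K3 surface with $b_1(M)=0$ has $\det P\neq0$ for an open dense set of hyperk\"ahler structures. The solution of \cite{GS} is recovered in Remark \ref{rem:GS}.

The key step is to give up harmonic curvature on the torus bundle. We choose a connection $(\eta_i)$ whose curvature has self-dual part proportional to $e^u\omega_i$, where $e^u$ is the conformal factor of the base. Up to a basic term, the torsion is then the Chern--Simons form of an $\mathrm{SU}(2)$-instanton built from the $\eta_i$. Such instantons occur with constant dilaton in \cite{dlOG,GS,dBFM}. The torus curvature drops out of the Bianchi identity, and what remains is a Poisson equation on $X$, as in \cite{Str}.

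It is natural to ask whether the hypothesis on $P$ and the relation between $\tau_0$ and $\alpha'$ can be removed too. We study this for \emph{fibred} G$_2$-structures, which are invariant under a three-dimensional abelian group with associative, totally geodesic orbits. We call $\Theta$ \emph{equivariant} if the action lifts to one that preserves it. The solutions of Theorem \ref{thm:main} have both properties. If the characteristic connection preserves the fibres and $\tau_0\ne0$, then $\det P\neq0$ is necessary (Theorem \ref{thm:class}). Without these two conditions we have the following criterion.

\begin{thm}\label{thm:rank}
Let $M\to X$ be a non-trivial principal $T^3$-bundle over a hyperk\"ahler K3 surface, let $A$ be any anti-self-dual metric connection on $X$, and let $\alpha'>0$. There is a fibred solution over $X$ with gauge field $\pi^*A$ and equivariant $\Theta$ if and only if $\operatorname{rank}P\neq1$.
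\end{thm}

The solutions used for the ``if'' part have $\tau_0=0$ and follow the ansatz of \cite{CGT,MMS,AMP}.

In \cite{GS} the anti-de Sitter radius shrinks to zero together with $\alpha'$. Our last theorem shows that this is unavoidable in the present class, and gives the optimal constant. It assumes no symmetry of the gauge field.

\begin{thm}\label{thm:range}
The set of non-zero values of $\alpha'\tau_0^2$ on fibred solutions with equivariant $\Theta$ is exactly the interval $[\frac{36}{343},\infty)$.
\end{thm}

The equivariance of $\Theta$ cannot be dropped here, see Remark \ref{rem:nonequiv}.

Section \ref{sec:system} recalls the system, and Section \ref{sec:fibred} computes the torsion of fibred G$_2$-structures. Section \ref{sec:red} contains the proof of Theorem \ref{thm:main} and a converse. Theorems \ref{thm:rank} and \ref{thm:range} are proved in Section \ref{sec:general}, and Section \ref{sec:conclusion} lists what remains open. Two auxiliary results are proved in the appendices.

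\section{The heterotic G$_2$ system}\label{sec:system}

We use the conventions of \cite{GS}. A G$_2$-structure is a three-form which at each point can be written as
\[
\varphi=e^{123}-e^{145}-e^{167}-e^{246}+e^{257}-e^{347}-e^{356}\,.
\]
It determines a metric $g$, the volume form $\vol=e^{1\cdots7}$ and the four-form $\psi=*\varphi$. The torsion classes are defined by
\[
\dd\varphi=\tau_0\psi+3\tau_1\wedge\varphi+*\tau_3\,,\qquad \dd\psi=4\tau_1\wedge\psi+*\tau_2\,.
\]
If $\tau_2=0$, there is a unique connection $\nabla^c=\nabla^g+\frac12T^c$ with skew torsion that preserves $\varphi$ \cite{FI}. It is called the \emph{characteristic connection}, and its torsion is
\begin{equation}\label{eq:Tc}
T^c=\tfrac76\tau_0\,\varphi-*(\dd\varphi-4\tau_1\wedge\varphi)\,.
\end{equation}

All vector bundles are Euclidean, all connections are metric, and $\tr$ is the real trace. We put $|b|^2=-\tr b^2$ for a skew endomorphism $b$. A connection with curvature $F$ is a \emph{G$_2$-instanton} if $F\wedge\psi=0$, or equivalently $F\wedge\varphi=-*F$.

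\begin{defi}
Let $\alpha'>0$ and let $M$ be compact and connected. A quadruple $[(M,\varphi),(V,A),(TM,\Theta),H]$ is a \emph{solution} of the heterotic G$_2$ system if $\tau_2=0$, $\tau_1$ is exact, $\tau_0$ is constant, $H=T^c$, both $A$ and $\Theta$ are G$_2$-instantons, and
\begin{equation}\label{eq:Bianchi}
\dd H=\frac{\alpha'}4\big(\tr F_A\wedge F_A-\tr\cR_\Theta\wedge\cR_\Theta\big)\,.
\end{equation}
\end{defi}

These are the exact solutions of \cite{GS}, with the usual physical requirements made explicit: the connections are metric, and $\tau_1=\frac12\dd\mu$ for a dilaton $\mu$. The constancy of $\tau_0$ follows from the other conditions \cite[Theorem 4.9]{dSGLS}.

\begin{lem}\label{lem:stress}
If $F$ is the curvature of a G$_2$-instanton and $Y$ is a unit vector, then
\[
\tr(F\wedge F)\wedge\big(\varphi-Y^\flat\wedge(Y\ip\varphi)\big)=2\,|Y\ip F|^2\,\vol\,.
\]
\end{lem}
\begin{proof}
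Contract the vanishing eight-form $\tr(F\wedge F)\wedge Y^\flat\wedge\varphi$ with $Y$. This shows that the left-hand side equals
\[
-2\tr\big((Y\ip F)\wedge F\big)\wedge Y^\flat\wedge\varphi=-2\tr\big(Y^\flat\wedge(Y\ip F)\wedge*F\big)=2\,|Y\ip F|^2\,\vol\,.\qedhere
\]
\end{proof}

\section{Fibred G$_2$-structures}\label{sec:fibred}

Throughout, $(ijk)$ is an even permutation of $(123)$, and $\sum_i$ is the cyclic sum when the summand involves $j$ and $k$.

\begin{defi}
A G$_2$-structure is \emph{fibred} if it is preserved by three commuting orthonormal vector fields $\xi_1,\xi_2,\xi_3$ with $\varphi(\xi_1,\xi_2,\xi_3)=1$.
\end{defi}

Commuting Killing fields satisfy $2\nabla^g_{\xi_a}\xi_b=-\operatorname{grad}g(\xi_a,\xi_b)$. So the definition says that $\R^3$ acts locally freely, preserving $\varphi$, with associative and totally geodesic orbits.

Let $\cV$ be the span of the $\xi_i$ and let $\cH=\cV^\perp$. Put $\eta_i=\xi_i^\flat$, $\eta_{jk}=\eta_j\wedge\eta_k$ and $\Phi_i=\xi_i\ip\varphi-\eta_{jk}$. The $\Phi_i$ are basic, and in a suitable orthonormal coframe of $\cH$ they read
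\[
\Phi_1=-e^{45}-e^{67},\qquad\Phi_2=-e^{46}+e^{57},\qquad\Phi_3=-e^{47}-e^{56}\,.
\]
They are self-dual for $\vol_\cH=e^{4567}$, they satisfy $\Phi_i\wedge\Phi_l=2\delta_{il}\vol_\cH$, and
\begin{equation}\label{eq:phi}
\varphi=\eta_{123}+\sum_i\eta_i\wedge\Phi_i\,,\qquad\psi=\vol_\cH+\sum_i\eta_{jk}\wedge\Phi_i\,.
\end{equation}
We identify basic objects with objects on the leaf space $X$, which always exists locally. A form has \emph{type} $(p,q)$ if it has vertical degree $p$ and horizontal degree $q$. The forms $\dd\eta_i$ are basic, and we write
\[
\dd\eta_i=\sum_lS_{il}\Phi_l+\sigma_i\,,\qquad s=\tfrac13\tr S\,,\qquad S^\circ=S-s\,\mathrm{Id}\,,
\]
with $\sigma_i$ anti-self-dual.

\begin{prop}\label{prop:torsion}
A fibred G$_2$-structure has $\tau_2=0$ and exact $\tau_1$ if and only if $S$ is symmetric and $\Phi_i=e^u\omega_i$ for a basic function $u$ and closed forms $\omega_i$. In this case the $\omega_i$ define a hyperk\"ahler metric $g_X$ on $X$, we have $\tau_1=\frac14\dd u$ and $\tau_0=\frac{12}7s$, and
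\begin{equation}\label{eq:T}
T^c=\sum_i\eta_i\wedge\Big(\dd\eta_i-2\sum_lS^\circ_{il}\Phi_l\Big)-4s\,\eta_{123}-*_X\dd e^u\,.
\end{equation}
Moreover, $\nabla^c$ preserves $\cV$ if and only if $S^\circ=0$. Its holonomy is then contained in $\mathrm{Sp}(1)\mathrm{Sp}(1)$.
\end{prop}
\begin{proof}
From \eqref{eq:phi} we find
\[
\dd\psi=\sum_i\eta_{jk}\wedge\dd\Phi_i+2\sum_i(S_{ji}-S_{ij})\,\eta_k\wedge\vol_\cH\,.
\]
Compare this with $\theta\wedge\psi$ for a one-form $\theta$. The terms of type $(3,2)$ force $\theta$ to be horizontal. The other terms agree if and only if $S$ is symmetric and $\dd\Phi_i=\theta\wedge\Phi_i$. Taking $\theta=\dd u$ gives the first claim. A closed triple with $\omega_i\wedge\omega_l=2\delta_{il}\vol_X$ is hyperk\"ahler by Hitchin's lemma \cite{Hit}.

Next,
\[
\dd\varphi-\dd u\wedge\varphi=\sum_i\eta_{jk}\wedge\dd\eta_i+6s\,\vol_\cH+\eta_{123}\wedge\dd u\,.
\]
The inner product with $\psi$ gives $7\tau_0=12s$. The Hodge dual of the right-hand side is
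\[
\sum_i\eta_i\wedge\Big(\sum_lS_{il}\Phi_l-\sigma_i\Big)+6s\,\eta_{123}+e^u*_X\dd u\,,
\]
and \eqref{eq:T} follows from \eqref{eq:Tc}.

Finally, $\xi_i$ is a Killing field, so
\[
g(\nabla^c_Y\xi_i,Z)=\tfrac12(\dd\eta_i-\xi_i\ip T^c)(Y,Z)=\Big(\sum_lS^\circ_{il}\Phi_l+2s\,\eta_{jk}\Big)(Y,Z)\,.
\]
This vanishes for all $Y$ and all horizontal $Z$ exactly when $S^\circ=0$. The stabilizer of an associative plane in G$_2$ is $\mathrm{Sp}(1)\mathrm{Sp}(1)$.
\end{proof}

We assume the conditions of the proposition from now on, with $s$ constant. The complex structures are labelled so that $\omega_i=g_X(\cdot,I_i\cdot)$ and $I_iI_j=I_k$. With the Laplacian $\Delta=\dd^*\dd$ of $g_X$ we obtain
\begin{equation}\label{eq:dT}
\begin{split}
\dd T^c={}&-4s\sum_i\eta_{jk}\wedge\dd\eta_i+2\sum_{i,l}\eta_i\wedge\dd(S^\circ_{il}\Phi_l)\\
&+\sum_i\dd\eta_i\wedge\Big(\dd\eta_i-2\sum_lS^\circ_{il}\Phi_l\Big)+(\Delta e^u)\,\vol_X\,.
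\end{split}
\end{equation}

\begin{lem}\label{lem:vertical}
Every fibred solution satisfies, at each point and for each $i$,
\[
|\xi_i\ip\cR_\Theta|^2-|\xi_i\ip F_A|^2=\frac{16s}{\alpha'}\,(S_{jj}+S_{kk})\,.
\]
\end{lem}
\begin{proof}
Wedge \eqref{eq:Bianchi} with $\varphi-\eta_i\wedge(\xi_i\ip\varphi)=\eta_j\wedge\Phi_j+\eta_k\wedge\Phi_k$. Only the first sum in \eqref{eq:dT} contributes on the left, and it gives $-8s(S_{jj}+S_{kk})\vol$. On the right we use Lemma \ref{lem:stress}.
\end{proof}

Now let $M\to X$ be a $T^3$-bundle as in the introduction, with a connection $\vartheta=(\vartheta_a)$ normalized by $[\dd\vartheta_a]=c_a$. A fibred structure is \emph{over $X$} if the $\xi_i$ generate the torus action and the $\omega_i$ form the given triple. Such a structure is given by \eqref{eq:phi} for a function $u$ and forms
\[
\eta_i=\sum_aN_{ia}\vartheta_a+\beta_i\,,\qquad N\in\mathrm{GL}(3,\R)\,,\quad\beta_i\in\Omega^1(X)\,.
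\]
Integrating $\dd\eta_i\wedge\omega_l$ over $X$ gives
\begin{equation}\label{eq:period}
NP=2\int_XS\,e^u\,\vol_X\,.
\end{equation}

\begin{lem}\label{lem:connection}
Suppose that $\det P\neq0$. For every constant $s\neq0$ and every $u\in C^\infty(X)$ there is a fibred G$_2$-structure over $X$ with $\Phi_i=e^u\omega_i$ and $S=s\,\mathrm{Id}$.
\end{lem}
\begin{proof}
Put $N=2s\big(\int_Xe^u\vol_X\big)P^{-1}$. The self-dual forms
\[
s\,e^u\omega_i-\sum_aN_{ia}(\dd\vartheta_a)^+
\]
are then $L^2$-orthogonal to $\omega_1,\omega_2,\omega_3$. These three forms span the harmonic self-dual forms, because a harmonic self-dual form on a compact hyperk\"ahler four-manifold is parallel. By Hodge theory, the displayed forms equal $(\dd\beta_i)^+$ for some one-forms $\beta_i$. The same argument applies on orbifolds \cite{Bai}.
\end{proof}

\section{Characteristic holonomy Sp(1)Sp(1)}\label{sec:red}

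In this section $S=s\,\mathrm{Id}$ with a constant $s\neq0$, while $u$ and the $\sigma_i$ are unrestricted. Then
\begin{equation}\label{eq:C}
T^c=C-*_X\dd e^u\,,\qquad C=\sum_i\eta_i\wedge\dd\eta_i-4s\,\eta_{123}\,.
\end{equation}

\subsection{The family of connections $D^L$}

We call a connection $D^0$ on a bundle over $M$ \emph{anti-self-dual} if its curvature $F^0$ is horizontal and anti-self-dual. It is then a G$_2$-instanton. Locally it is pulled back from $X$, and $\tr F^0\wedge F^0=|F^0|_X^2\,\vol_X$.

A \emph{triple} for $D^0$ consists of parallel skew endomorphisms $L_1,L_2,L_3$ with $[L_j,L_k]=L_i$, where $L=0$ is allowed. Its \emph{index} $\iota$ is defined by $\tr(L_iL_l)=-\iota\,\delta_{il}$. If the complexified fibre splits into irreducible representations of $\mathfrak{su}(2)$ of dimensions $n_a$, then
\[
\iota=\tfrac1{12}\sum_an_a(n_a^2-1)\,.
\]
This is a non-negative integer, since each even dimension occurs an even number of times. The irreducible real representations $\R^4$, $\R^3$ and $\R^7$ have index $1$, $2$ and $28$. In rank $7$ we always have $\iota\le28$. We define
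\[
D^L=D^0-2s\sum_i\eta_i\otimes L_i\,.
\]

\begin{prop}\label{prop:DL}
The connection $D^L$ is a G$_2$-instanton. Its curvature $F$ satisfies $F(\cV,\cH)=0$ and
\begin{equation}\label{eq:trF}
\tr F\wedge F=\tr F^0\wedge F^0-4s^2\iota\,\dd C\,.
\end{equation}
Conversely, every G$_2$-instanton with $F(\cV,\cH)=0$ is of the form $D^L$.
\end{prop}
\begin{proof}
The curvature is
\begin{equation}\label{eq:FL}
F=F^0-2s\sum_i(\dd\eta_i-2s\,\eta_{jk})\,L_i\,.
\end{equation}
By \eqref{eq:phi}, $(\dd\eta_i-2s\,\eta_{jk})\wedge\psi=s\,\eta_{jk}\wedge\Phi_i^2-2s\,\eta_{jk}\wedge\vol_\cH=0$. Hence $D^L$ is an instanton. As $F^0$ commutes with the triple, $\tr(F^0L_i)=\tr(F^0[L_j,L_k])=0$. Now \eqref{eq:trF} follows from
\[
\sum_i(\dd\eta_i-2s\,\eta_{jk})^2=\sum_i\dd\eta_i^2-4s\sum_i\eta_{jk}\wedge\dd\eta_i=\dd C\,.
\]

For the converse, let $D$ be such an instanton and put $f_i=F(\xi_j,\xi_k)$. The instanton condition says that
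\[
F=\sum_if_i\,(\eta_{jk}-\tfrac12\Phi_i)+F_-
\]
with $F_-$ horizontal and anti-self-dual. The $(2,1)$-part of $\dd_DF=0$ says that $D_Yf_i=0$ for $Y\in\cH$. The self-dual components of the $(1,2)$-part give
\[
D_{\xi_i}f_i=0\,,\qquad D_{\xi_i}f_j=-2sf_k\,,\qquad D_{\xi_i}f_k=2sf_j\,.
\]
The horizontal self-dual part of $\dd_D^2f_j=[F,f_j]$ gives $-\frac12[f_i,f_j]=s\,D_{\xi_i}f_j$. Therefore $L_i=f_i/4s^2$ satisfies $[L_i,L_j]=L_k$, and each $L_i$ is parallel for $D^0=D+2s\sum_i\eta_i\otimes L_i$. By \eqref{eq:FL}, the curvature of $D^0$ is $F_-+2s\sum_i\sigma_iL_i$, which is horizontal and anti-self-dual.
\end{proof}

\begin{ex}\label{ex:theta}
Let $E\to X$ be a bundle of real rank four with an anti-self-dual connection and a parallel quaternionic structure $I_1,I_2,I_3$. On $\R^3\oplus\pi^*E$, let $D^0$ be the sum of the trivial connection and the pull-back. Let $L_i$ be the standard generators of $\mathfrak{so}(3)$ on $\R^3$, and $\frac12I_i$ on $E$. This triple has index $3$.

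For $E=TX$ with its Levi-Civita connection, we identify $\R^3\oplus\pi^*TX$ isometrically with $\cV\oplus\cH$, using the $\xi_i$ and the factor $e^{-u/2}$. Then $D^0$ preserves the $\eta_i$ and the $\Phi_i$. The two-form $g(\cdot,L_i\cdot)=\frac12\Phi_i-\eta_{jk}$ lies in $\mathfrak g_2$, so $D^L$ preserves $\varphi$.
\end{ex}

\subsection{Solving the heterotic G$_2$ system}

\begin{prop}\label{prop:reduction}
Let $A$ and $\Theta$ be connections of the form $D^L$. Denote their indices by $\iota_A,\iota_\Theta$, and the curvatures of their anti-self-dual parts by $F^0,\cR^0$. Then \eqref{eq:Bianchi} holds if and only if
\begin{equation}\label{eq:reduced}
\alpha's^2\,(\iota_\Theta-\iota_A)=1\qquad\text{and}\qquad\Delta e^u=\frac{\alpha'}4\big(|F^0|_X^2-|\cR^0|_X^2\big)\,.
\end{equation}
\end{prop}
\begin{proof}
By \eqref{eq:C} and \eqref{eq:trF}, the Bianchi identity reads
\[
\big(1-\alpha's^2(\iota_\Theta-\iota_A)\big)\,\dd C=\Big(\frac{\alpha'}4\big(|F^0|_X^2-|\cR^0|_X^2\big)-\Delta e^u\Big)\vol_X\,.
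\]
The right-hand side is horizontal, while the $(2,2)$-part of $\dd C$ is nowhere zero. So the identity holds if and only if both brackets vanish.
\end{proof}

\begin{rem}\label{rem:GS}
A degenerate $3$-$(\alpha,\delta)$-Sasaki manifold is the case $u=0$, $\sigma_i=0$, $s=2\alpha$. In Example \ref{ex:theta} with $E=TX$, the connections $D^0$ and $D^L$ are then those called $\nabla^{-\beta}$ and $\nabla$ in \cite{GS}. For $A=D^0$ and $\Theta=D^L$, the second equation in \eqref{eq:reduced} is trivial and the first is $12\alpha'\alpha^2=1$. This is \cite[Theorem 1.1]{GS}.
\end{rem}

To treat general gauge bundles we need a topological fact.

\begin{lem}\label{lem:top}
Let $M\to X$ be a $T^3$-bundle over a K3 surface, and let $\nu$ be the positive generator of $H^4(X,\Z)$. If $E\to X$ is an $\mathrm{SU}(2)$-bundle with $(\kappa(E)-24)\,\pi^*\nu=0$, then $\R^3\oplus\pi^*E\cong TM$. If the torus bundle is non-trivial, then $\pi^*\nu$ has finite order. If $M$ is simply connected, then $\pi^*\nu=0$.
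\end{lem}
\begin{proof}
We have $\pi_3(\mathrm{Spin}(7))=\Z$ and $\pi_q(\mathrm{Spin}(7))=0$ for $q=1,2,4,5,6$. Hence spin bundles of rank $7$ over a $7$-manifold are classified by $\frac12p_1\in H^4(M,\Z)$. Since $TM\cong\R^3\oplus\pi^*TX$, the first claim follows.

The integral Chern classes $c_a$ pull back to zero, and so do their products with classes in $H^2(X,\Z)$. If $c_a\neq0$, one such product is a non-zero multiple of $\nu$. If $M$ is simply connected, then $(c_a)\colon H_2(X,\Z)\to\Z^3$ is onto, so one such product is $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first choose $E$ as in Example \ref{ex:theta} with $\kappa(E)=\kappa(V)$ and $\R^3\oplus\pi^*E\cong TM$. In case (i) take $E=TX$. In case (ii), Lemma \ref{lem:K3} shows that $\kappa(V)=0$ or $\kappa(V)\geq4$, and that there is an anti-self-dual $\mathrm{SU}(2)$-bundle $E$ with $\kappa(E)=\kappa(V)$. Lemma \ref{lem:top} gives the isomorphism, and also the assertion in (ii) about simply connected $M$.

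By Chern--Weil theory, $\int_X|F_A|_X^2\vol_X=16\pi^2\kappa(V)$, and likewise for the curvature $F_E$ of $E$. Hence the equation
\[
\Delta f=\frac{\alpha'}4\big(|F_A|_X^2-|F_E|_X^2\big)
\]
has a smooth solution $f$ on $X$. For each constant $t>-\min f$ put $e^u=f+t$. Apply Lemma \ref{lem:connection} to this $u$ and to $s=(3\alpha')^{-1/2}$. By Proposition \ref{prop:torsion}, the resulting G$_2$-structure has $\tau_2=0$, exact $\tau_1$ and characteristic holonomy in $\mathrm{Sp}(1)\mathrm{Sp}(1)$. Also $\alpha'\tau_0^2=\frac{144}{49}\alpha's^2=\frac{48}{49}$.

Let $\Theta$ be the connection $D^L$ of Example \ref{ex:theta}, carried over to $TM$ by a bundle isometry. In case (i) we use the isometry given there, so that $\Theta$ preserves $\varphi$. Both $\pi^*A$ and $\Theta$ are G$_2$-instantons by Proposition \ref{prop:DL}, with $\iota_A=0$ and $\iota_\Theta=3$. Both equations in \eqref{eq:reduced} hold by construction.
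\end{proof}

\begin{rem}
The dilaton $\mu=u/2$ is constant only if $|F_A|_X=|F_E|_X$ at every point. Otherwise $\tau_1$ is a non-zero exact form on a compact manifold, so the torsion is not parallel.

Suppose that $X$ is a K3 surface and $b_1(M)=0$. Then the $c_a$ are linearly independent, so $\det P=0$ defines a proper real algebraic subset of the Grassmannian of positive three-planes in $H^2(X,\R)$. By the local Torelli theorem, $\det P\ne0$ for an open dense set of hyperk\"ahler structures. In particular, a solution of \cite{GS} on a torus bundle over a smooth K3 surface deforms along all $58$ moduli of the Ricci-flat metric, with $\alpha'$ and $\tau_0$ fixed.
\end{rem}

The construction has the following converse.

\begin{thm}\label{thm:class}
Consider a fibred solution with $\tau_0\neq0$ whose characteristic connection preserves $\cV$.
\begin{enumerate}[a)]
\item If it is a solution over $X$ on a $T^3$-bundle, then $\det P\neq0$.
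\item If $F_A(\cV,\cH)=0$ and $\cR_\Theta(\cV,\cH)=0$, then $A$ and $\Theta$ are of the form $D^L$ and satisfy \eqref{eq:reduced}. In particular,
\[
\alpha'\tau_0^2=\frac{144}{49\,m}\qquad\text{with}\quad m\in\{1,\dots,28\}\,.
\]
\end{enumerate}
All $28$ values occur on every simply connected $T^3$-bundle over a K3 surface with $\det P\neq0$.
\end{thm}
\begin{proof}
Proposition \ref{prop:torsion} gives $S=s\,\mathrm{Id}$ with $s\neq0$. Then a) follows from \eqref{eq:period}, and b) follows from Propositions \ref{prop:DL} and \ref{prop:reduction} with $m=\iota_\Theta-\iota_A$.

For the last claim, $TM$ is trivial by Lemma \ref{lem:top}. Take $u=0$, $s=(m\alpha')^{-1/2}$ and trivial connections $D^0$. Use the representation $\R^7$ for $\Theta$, and the sum of a trivial line and $28-m$ copies of $\R^4$ for $A$.
\end{proof}

\section{General characteristic holonomy}\label{sec:general}

We now allow $S^\circ\neq0$, and we no longer assume that the mixed components of the curvatures vanish.

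\subsection{Equivariant instantons}

\begin{defi}
A connection $D$ is \emph{equivariant} if the $\R^3$-action generated by the $\xi_i$ lifts to an action on the bundle by isometries that preserve $D$.
\end{defi}

Any connection on $TM$ built canonically from the fibred structure is equivariant. So are all the connections used in the existence proofs above.

Let $\mathcal L_i$ be the action of $\xi_i$ on sections. Then $b_i=D_{\xi_i}-\mathcal L_i$ is an invariant skew endomorphism, and $D^0=D-\sum_i\eta_i\otimes b_i$ is locally pulled back from $X$. Its curvature $F^0$ is horizontal, though not necessarily anti-self-dual. The curvature of $D$ is
\begin{equation}\label{eq:Feq}
F=F^0+\sum_i\dd\eta_i\,b_i-\sum_i\eta_i\wedge D^0b_i+\sum_i\eta_{jk}\,[b_j,b_k]\,.
\end{equation}
We put
\[
q=\tr\big(b_1[b_2,b_3]\big)\,,\qquad \mathcal E=\sum_i|\xi_i\ip F|^2=\sum_i|D^0b_i|^2+2\sum_i\big|[b_j,b_k]\big|^2\,.
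\]
Let $\langle h\rangle$ be the average of a function $h$ over $M$ with respect to the measure $e^{-u}\vol$.

\begin{lem}\label{lem:integral}
An equivariant G$_2$-instanton satisfies $\langle\mathcal E\rangle=12s\,\langle q\rangle$.
\end{lem}
\begin{proof}
Summing Lemma \ref{lem:stress} over $Y=\xi_1,\xi_2,\xi_3$ gives $\mathcal E\,\vol=\tr(F\wedge F)\wedge\sum_i\eta_i\wedge\Phi_i$. Only the $(2,2)$-part of $\tr F\wedge F$ contributes. Since $\tr([b_j,b_k]b_l)=q\,\delta_{il}$, formula \eqref{eq:Feq} shows that this part is
\[
2\sum_i\eta_{jk}\wedge\Big(q\,\dd\eta_i+\tr\big([b_j,b_k]F^0\big)-\tr(D^0b_j\wedge D^0b_k)\Big)\,.
\]
The basic one-form $\gamma_i=\tr(b_jD^0b_k)$ satisfies $\dd\gamma_i=\tr(D^0b_j\wedge D^0b_k)-\tr([b_j,b_k]F^0)$. The bracket above is therefore $q\,\dd\eta_i-\dd\gamma_i$, and
\[
e^{-u}\mathcal E\,\vol=12s\,e^{-u}q\,\vol-2\,\eta_{123}\wedge\dd\sum_i\gamma_i\wedge\omega_i\,.
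\]
The last term is exact, because the product of $\dd\eta_{123}$ with a horizontal three-form vanishes.
\end{proof}

Summing Lemma \ref{lem:vertical} over $i$, we see that the tangent connection of any fibred solution satisfies
\begin{equation}\label{eq:Elower}
\mathcal E_\Theta=\frac{96s^2}{\alpha'}+\sum_i|\xi_i\ip F_A|^2\geq\frac{96s^2}{\alpha'}\,.
\end{equation}

\subsection{Solving the heterotic G$_2$ system}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Suppose first that $\operatorname{rank}P=1$ and that a solution exists. By \eqref{eq:period}, the symmetric matrix $\langle S\rangle$ has rank one. Its trace $3s$ is therefore non-zero. Rotating the $\eta_i$ and the $\omega_i$ by the same element of $\mathrm{SO}(3)$ does not change $\varphi$, so we may assume that $\langle S\rangle=\operatorname{diag}(3s,0,0)$.

The gauge field is a pull-back, so averaging Lemma \ref{lem:vertical} for $i=1$ gives $\xi_1\ip\cR_\Theta=0$. In particular $[b_1,b_2]=0$, and hence $q=0$. Lemma \ref{lem:integral} now gives $\mathcal E_\Theta=0$, which contradicts \eqref{eq:Elower}.

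Suppose next that $\operatorname{rank}P\neq1$. Then there is a symmetric traceless matrix with the same kernel as $P$, and it can be written as $NP$ with $N$ invertible. Choose $\vartheta$ with harmonic curvature, and put $\eta=\varepsilon N\vartheta$ with $\varepsilon>0$. For any $u$, the matrix $S$ is a multiple of $e^{-u}NP$. So it is symmetric and $s=0$. By \eqref{eq:T},
\[
T^c=-\sum_i\eta_i\wedge*_X\dd\eta_i-*_X\dd e^u\,,\qquad\dd T^c=\Big(\Delta e^u-\sum_i|\dd\eta_i|_X^2\Big)\vol_X\,.
\]
By Lemmas \ref{lem:top} and \ref{lem:K3} there is an anti-self-dual $\mathrm{SU}(2)$-bundle $E$ with $\R^3\oplus\pi^*E\cong TM$ and with $\kappa(E)$ greater than $\kappa(V)$, where $V$ is the bundle carrying $A$. Let $\Theta$ be the sum of the trivial connection and the pull-back. The Bianchi identity becomes
\[
\Delta e^u=\sum_i|\dd\eta_i|_X^2+\frac{\alpha'}4\big(|F_A|_X^2-|F_E|_X^2\big)\,.
\]
The torus bundle is non-trivial, so the integral of the first term on the right is a positive multiple of $\varepsilon^2$. Choose $\varepsilon$ so that it equals $4\pi^2\alpha'(\kappa(E)-\kappa(V))$. The right-hand side then has integral zero, and the equation has a positive solution $e^u$.
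\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
We begin with the lower bound. Lemma \ref{lem:matrix} with $n=7$, applied to the endomorphisms $b_i$ of $\Theta$, gives
\[
\mathcal E_\Theta\geq2\sum_i\big|[b_j,b_k]\big|^2\geq16s\,q-896\,s^4\,.
\]
Averaging and using Lemma \ref{lem:integral}, we get $\langle\mathcal E_\Theta\rangle\geq\frac43\langle\mathcal E_\Theta\rangle-896s^4$. Hence $\langle\mathcal E_\Theta\rangle\leq2688\,s^4$. For $s\neq0$, comparison with \eqref{eq:Elower} yields $\alpha's^2\geq\frac1{28}$. Thus $\alpha'\tau_0^2\geq\frac{144}{49\cdot28}=\frac{36}{343}$.

It remains to realize every value in the interval. Fix $s>0$ and $t\in[0,\frac12)$, and put
\[
s_1=s(1-2t)\,,\qquad s_2=s_3=s(1+t)\,,\qquad r=s\sqrt{3t(1-2t)}\,.
\]
Let $X$ be the flat torus with period $\rho$ in the directions $4,5$ and period $\rho^{-1}$ in the directions $6,7$. Take $u=0$ and
\[
\dd\eta_i=s_i\Phi_i+\sigma_i\,,\qquad\sigma_1=r(e^{45}-e^{67})\,,\qquad\sigma_2=\sigma_3=0\,.
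\]
The forms $\Phi_2$ and $\Phi_3$ have integer periods. The periods $(r-s_1)\rho^2$ and $-(r+s_1)\rho^{-2}$ of $\dd\eta_1$ are commensurable for a suitable $\rho$. So these data define a $T^3$-bundle $M$ over $X$, with an invariant orthonormal frame.

Let $A$ be flat. Let $L$ be the irreducible triple on $\R^7$, and define $\Theta$ in the invariant frame by
\[
\Theta=\dd+\sum_i\eta_i\otimes b_i\,,\qquad b_i=-2\sqrt{s_js_k}\,L_i\,.
\]
Then $[b_j,b_k]=-2s_ib_i$, so $\cR_\Theta=\sum_i(\dd\eta_i-2s_i\eta_{jk})\,b_i$ and $\Theta$ is an equivariant G$_2$-instanton. Define $\alpha'$ by $28\alpha's_1s_2s_3=s$. Then
\[
-\frac{\alpha'}4\tr\cR_\Theta\wedge\cR_\Theta=\sum_i\frac s{s_i}\,\dd\eta_i^2-4s\sum_i\eta_{jk}\wedge\dd\eta_i\,.
\]
We subtract this from \eqref{eq:dT} and use $\dd\eta_i^2=(2s_i^2-|\sigma_i|^2)\vol_\cH$. The difference is $\vol_\cH$ times
\[
\Big(\frac s{s_1}-1\Big)|\sigma_1|^2-2\sum_is_i(s_i-s)=\frac{2t}{1-2t}\cdot2r^2-12s^2t^2=0\,.
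\]
We have thus found a solution with
\[
\alpha'\tau_0^2=\frac{36}{343}\cdot\frac1{(1-2t)(1+t)^2}\,.
\]
As $t$ runs through $[0,\frac12)$, this takes every value in $[\frac{36}{343},\infty)$.
\end{proof}

\begin{rem}
On a compact degenerate $3$-$(\alpha,\delta)$-Sasaki manifold with its canonical G$_2$-structure, the bound reads $\alpha'\alpha^2\geq\frac1{112}$. If $\Theta$ is the canonical connection, then $\mathcal E_\Theta=288s^4$ by \eqref{eq:FL}. In that case \eqref{eq:Elower} gives $\alpha'\alpha^2\geq\frac1{12}$ for every gauge field. So the value found in \cite{GS} is the smallest possible one for that choice of $\Theta$.
\end{rem}

\begin{rem}\label{rem:nonequiv}
Abelian instantons, of the kind studied in \cite{MRV}, show that the bound fails without equivariance. Let $\alpha',s>0$ be arbitrary. On $X=\R^4/\rho\Z^4$ take $u=0$, $\dd\eta_1=3s\Phi_1$ and $\dd\eta_2=\dd\eta_3=0$. Then $M$ is the product of $T^2$ with a circle bundle, whose Euler class we take to be primitive. By \eqref{eq:dT},
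\[
\dd T^c=-6s^2\,(\vol_\cH+2\eta_{23}\wedge\Phi_1)\,.
\]
Put $a^2=6s^2/\alpha'$. The closed forms $a(\Phi_1-2\eta_{23})$ and $\sqrt2\,a(e^{45}-e^{67})$ have vanishing product with $\psi$, and $\Phi_1$ is exact on $M$. For suitable $\rho$ and a suitable area of $T^2$, they are the curvatures of two plane bundles with even Euler classes, pulled back topologically from $T^2$ and from $X$. The sum of these bundles with $\R^3$ is spin with $\frac12p_1=0$. It is therefore trivial, like $TM$. The resulting connection $\Theta$ has
\[
-\frac{\alpha'}4\tr\cR_\Theta\wedge\cR_\Theta=-\alpha'a^2(\vol_\cH+2\eta_{23}\wedge\Phi_1)=\dd T^c\,,
\]
so it gives a solution with flat gauge field.
\end{rem}

\section{Conclusion and outlook}\label{sec:conclusion}

The exact solutions on degenerate $3$-$(\alpha,\delta)$-Sasaki manifolds belong to a much larger family. It requires only an invertible period matrix, and it allows a varying dilaton and general anti-self-dual gauge fields. For fibred structures with equivariant $\Theta$, we have also determined the range of $\alpha'\tau_0^2$ and, for pulled-back gauge fields, the torus bundles over K3 surfaces that carry solutions.

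We have not decided whether a bundle with $\operatorname{rank}P=2$ over a K3 surface carries a fibred solution with $\tau_0\neq0$. By Theorem \ref{thm:class}, its characteristic connection could not preserve the fibres. Nor do we know whether a non-equivariant $\Theta$ can overcome the obstruction in Theorem \ref{thm:rank}.

Finally, as in \cite{CGT,GS}, the connection $\Theta$ is an exact instanton and not the Hull connection. The solutions of Theorem \ref{thm:main} have curvature at the string scale, and we make no claim about higher-order corrections in $\alpha'$.

\appendix

\section{Instantons on K3 surfaces}

The facts in this appendix are standard for generic metrics. We need them for every hyperk\"ahler metric, so we include a proof. It uses the method of smoothing torsion-free sheaves, compare \cite{Art}.

\begin{lem}\label{lem:K3}
Let $X$ be a hyperk\"ahler K3 surface.
\begin{enumerate}[a)]
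\item For $n=0$ and for every $n\geq4$ there is an anti-self-dual $\mathrm{SU}(2)$-bundle $E$ with $\kappa(E)=c_2(E)=n$.
\item A spin bundle $V$ with an anti-self-dual connection has $\kappa(V)=0$ or $\kappa(V)\geq4$.
\end{enumerate}
\end{lem}
\begin{proof}
a) For $n=0$ take the trivial bundle, and now let $n\geq4$. Choose an integral class of positive square, and the complex structure whose K\"ahler form is proportional to its self-dual part. The class is then of type $(1,1)$, so $X$ is projective. By \cite{UY}, a bundle that is slope-stable for the K\"ahler class has a Hermitian Yang--Mills connection. It therefore suffices to find a stable bundle of rank two with $c_1=0$ and $c_2=n$.

Choose distinct points $p_1,\dots,p_n$ and pairwise non-proportional linear forms $\ell_a$ on $\C^2$. They define a sequence
\[
0\to\cF\to\cO^2\to\mathcal Q\to0\,,\qquad\mathcal Q=\textstyle\bigoplus_a\C_{p_a}\,.
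\]
An endomorphism of $\cF$ extends to $\cO^2$ and preserves each line $\ker\ell_a$. So $\cF$ is simple. The moduli space of simple sheaves on a K3 surface is smooth \cite{Muk}. Hence every class in $\Ext^1(\cF,\cF)$ is tangent to a flat family $\cF_t$ over a disc.

We have $H^1(\cO)=0$, and $\Ext^q(\cO^2,\mathcal Q)=0$ for $q>0$. The long exact sequences and Serre duality give
\begin{align*}
\Ext^1(\cF,\cO^2)&=\ker\big(\Ext^2(\mathcal Q,\cO^2)\to\Ext^2(\cO^2,\cO^2)\big)=\Big\{(v_a)\in(\C^2)^n:\sum_av_a\otimes\ell_a=0\Big\}\,,\\
\Ext^1(\cF,\mathcal Q)&=\Ext^2(\mathcal Q,\mathcal Q)=\C^n\,.
\end{align*}
The natural map between these spaces is $(v_a)\mapsto(\ell_a(v_a))$, and its kernel is the image of $\Ext^1(\cF,\cF)$. For $0\neq v_a\in\ker\ell_a$, the endomorphisms $v_a\otimes\ell_a$ represent distinct points on the conic of nilpotent elements in $\mathbb P(\mathfrak{sl}_2)$. Any three of them form a basis of $\mathfrak{sl}_2$. As $n\geq4$, they satisfy a linear relation in which all coefficients are non-zero. So there is a class in $\Ext^1(\cF,\cF)$ whose image has all $v_a\neq0$. Let $\cF_t$ be a family tangent to it.

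In coordinates $x,y$ centred at $p_a$, the sheaf $\cF\cong\cO\oplus\mathfrak m_{p_a}$ is the cokernel of $(0,x,y)\colon\cO\to\cO^3$. The sheaf $\cF_t$ is then the cokernel of $(0,x,y)+t(h_0,h_1,h_2)$, with holomorphic functions $h_l(x,y,t)$. Up to a non-zero factor, $v_a$ is $h_0(0,0,0)$ times a generator of $\ker\ell_a$. Hence $h_0(0,0,0)\neq0$, and $\cF_t$ is locally free for small $t\neq0$.

Let $\mathcal N$ be a line bundle of non-negative degree. A non-zero map $\mathcal N\to\cF\subset\cO^2$ would force $\mathcal N=\cO$, but $\cF$ has no sections. By semicontinuity, $\operatorname{Hom}(\mathcal N,\cF_t)=0$ for $t$ outside a discrete set. The Picard group is countable, so $\cF_t$ is stable for all but countably many small $t$.

b) After removing the span of the parallel sections, we may assume that $V$ has none. Let $r$ be its rank. Holomorphic sections of $V\otimes\C$ are parallel, so $h^0=0$, and $h^2=0$ by Serre duality. Riemann--Roch gives $2r-2\kappa(V)\leq0$. If $1\leq\kappa(V)\leq3$, this leaves $r=2$ or $r=3$. For $r=2$ the Euler class is even, so $\kappa(V)$ is divisible by $4$. For $r=3$, $V$ is the adjoint bundle of an $\mathrm{SU}(2)$-bundle, so $\kappa(V)$ is even, while $\kappa(V)\ge3$. Both cases are impossible.
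\end{proof}

\section{A matrix inequality}

The expression below is, up to sign and normalization, the potential of Myers \cite{Mye}, who compared its values on representations of $\mathfrak{su}(2)$. We need a bound for arbitrary matrices, and we prove it by symmetrization.

\begin{lem}\label{lem:matrix}
For skew-Hermitian $n\times n$ matrices $b_1,b_2,b_3$ and $s\in\R$,
\[
8s\,\tr\big(b_1[b_2,b_3]\big)-\sum_i\big|[b_j,b_k]\big|^2\leq\tfrac43\,n(n^2-1)\,s^4\,.
\]
\end{lem}
\begin{proof}
The case $s=0$ is trivial, and otherwise we may rescale to $s=1$. Write $b_l=\sqrt{-1}\,x_l$ and $z=x_2+\sqrt{-1}\,x_3$. In terms of the Hilbert--Schmidt norm,
\[
\tr\big(b_1[b_2,b_3]\big)=\tfrac12\tr\big(x_1[z,z^*]\big)\,,\qquad\sum_i\big|[b_j,b_k]\big|^2=\|[x_1,z]\|^2+\tfrac14\|[z,z^*]\|^2\,.
\]
Take $x_1=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ with $\lambda_1\geq\dots\geq\lambda_n$, and put
\[
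g_m=\lambda_m-\lambda_{m+1}\,,\qquad a_m=\sum_{p\leq m}[z,z^*]_{pp}=\sum_{p\leq m<r}\big(|z_{pr}|^2-|z_{rp}|^2\big)\,.
\]
Then $a_0=a_n=0$, and summation by parts gives $\tr(x_1[z,z^*])=\sum_mg_ma_m$. For $p<r$ we have $(\lambda_p-\lambda_r)^2\geq\sum_{p\leq m<r}g_m^2$, and so $\|[x_1,z]\|^2\geq\sum_mg_m^2|a_m|$. Keeping only the diagonal entries, we also get $\|[z,z^*]\|^2\geq\sum_{m=1}^ny_m^2$, where $y_m=|a_m|-|a_{m-1}|$.

Put $w_m=\frac{n+1}2-m$. Since $\sum_my_m=0$, we have $\sum_m|a_m|=\sum_my_mw_m$. The left-hand side of the inequality is therefore at most
\[
\sum_m(4g_m-g_m^2)|a_m|-\tfrac14\sum_my_m^2\leq\sum_m\big(4y_mw_m-\tfrac14y_m^2\big)\leq16\sum_mw_m^2=\tfrac43\,n(n^2-1)\,.\qedhere
\]
\end{proof}

\end{document}
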